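\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\greedy}{\textsc{Greedy}\xspace}
\newcommand{\gplus}{\textsc{Greedy++}\xspace}
\newcommand{\sgplus}{\textsc{Super-Greedy++}\xspace}
\newcommand{\mypara}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\eps}{\epsilon}

\title{Convergence of Iterative Peeling to the Dense Decomposition\\ via a Load Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harb, Quanrud and Chekuri \cite{hqc23} showed that the average loads of the iterative peeling algorithms \gplus and \sgplus converge to the dense decomposition vector. Their proof interprets peeling as a noisy Frank-Wolfe method for Fujishige's quadratic program. We prove their theorem by one short induction, directly from the definitions of the algorithm and the decomposition. The induction shows that the cumulative load of an element never exceeds its ideal value by more than $n\Delta$, where $n$ is the number of elements and $\Delta$ is the largest marginal value. It uses neither convex optimization nor polyhedral theory. It also improves the dependence on the accuracy: on a multigraph with $m$ edges, \gplus reaches distance $\eps$ in $O(mn^2/\eps)$ iterations, in place of $O(mn^2/\eps^2)$.
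\end{abstract}

\section{Introduction}

This paper is about why iterative peeling converges. The known proofs relate it to a general optimization method and then bound the error in that relation. We show that it is enough to follow the total load of the most heavily loaded sets. We start with the problem and the earlier analyses.

\mypara{Densest subgraph and supermodularity:}
Given a multigraph $G=(V,E)$ with $n$ vertices and $m$ edges, the densest subgraph problem asks for a nonempty set $S$ maximizing $|E(S)|/|S|$, where $E(S)$ consists of the edges inside $S$. The function $S\mapsto |E(S)|$ is supermodular, meaning that the marginal value of an element can only grow as the set grows. The densest supermodular set problem \cite{cqt22} asks to maximize $f(S)/|S|$ for any non-negative supermodular $f$ with $f(\emptyset)=0$. We write $\Delta=\max_v\,(f(V)-f(V-v))$. For a graph this is the maximum degree.

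\mypara{Greedy and Greedy++:}
The \greedy algorithm repeatedly deletes a vertex of minimum degree, and Charikar \cite{charikar} proved that the best set it encounters is a $1/2$-approximation. The \gplus algorithm of Boob et al.\ \cite{flowless} runs this process many times. A vertex is charged its current degree when it is deleted, and its accumulated charge, or \emph{load}, is added to its degree when deciding what to delete in later iterations. Chekuri, Quanrud and Torres \cite{cqt22} defined the supermodular version, \sgplus. Using multiplicative weights, they proved that it finds a $(1-\eps)$-approximation in $O(\Delta\log n/(\lambda_1\eps^2))$ iterations, where $\lambda_1$ is the optimum density.

\mypara{Dense decomposition and Frank-Wolfe:}
If we repeatedly find the maximal densest set and contract it, every element $v$ receives a density $b^*(v)$. The resulting \emph{dense decomposition vector} $b^*$ was studied for graphs in \cite{tg15,dcs17,hqc22}. By a theorem of Fujishige \cite{fujishige}, it is both the lexicographically optimal base and the minimum norm base of $f$.

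Answering a question from \cite{hqc22}, Harb, Quanrud and Chekuri \cite[Theorem~1]{hqc23} showed that the average load vector of \sgplus converges to $b^*$. Their theorem gives Euclidean distance $\eps$ after $O(\alpha_f/\eps^2)$ iterations, where $\alpha_f$ depends only on $f$, and after $O(mn^2/\eps^2)$ iterations for unweighted multigraphs. The proof combines Fujishige's theorem, an analysis of Frank-Wolfe with an inexact oracle and step size $1/(k+1)$ adapted from Jaggi \cite{jaggi}, estimates of the curvature constant, and an exchange argument that compares peeling with Edmonds' greedy algorithm. Harb, Yassin and Chekuri \cite{hyc25} later extended the convergence to non-monotone functions. We know of no simpler proof of convergence to $b^*$ than that of \cite{hqc23}.

\subsection{Contributions of the paper}

We give an elementary proof of the convergence theorem of \cite{hqc23}, in the following stronger form. Let $b_T$ be the load vector after $T$ iterations, divided by $T$.

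\begin{theorem}\label{thm:main}
Let $f:2^V\to\mathbb{R}_+$ be monotone and supermodular, with $f(\emptyset)=0$ and $|V|=n$, and let $b^*$ be its dense decomposition vector. For every $T\ge1$, and however ties are broken, \sgplus satisfies
\[
\|b_T-b^*\|_2\;\le\;\|b_T-b^*\|_1\;\le\;\frac{2n^2\Delta}{T}.
\]
In particular, for $\eps\in(0,1]$ it reaches $\|b_T-b^*\|_2\le\eps$ within $O(\alpha_f/\eps)$ iterations, and hence within $O(\alpha_f/\eps^2)$, where $\alpha_f=n^2\Delta$. On an unweighted multigraph with $m$ edges, \gplus does so within $O(mn^2/\eps)$ iterations, and hence within $O(mn^2/\eps^2)$.
\end{theorem}

The proof rests on a single invariant, which bounds the load of a $k$-element set by a linear term plus the slack $\Delta k(n-k)$. The slack is concave in $k$, so a set that comes closest to violating the invariant is separated from the other elements by a gap in load. Such a set is peeled last, and therefore gains little load.

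\begin{remark}
The shape of the invariant is not new. Kuszmaul and Westover \cite{kw21} analyze the greedy strategy in the variable-processor cup game by showing that the $k$ fullest cups hold at most $k(2n-k)$ units of water. Their proof also compares a set with a smaller and a larger one. Invariants on the fullest cups go back to Dietz and Sleator \cite{ds87}. The observation that peeling respects large differences in load underlies both \cite{cqt22} and \cite{hqc23}. Our contribution is to put these ideas together, one level of the dense decomposition at a time.
\end{remark}

\mypara{Organization:}
Section~\ref{sec:background} gives the definitions, and Section~\ref{sec:convergence} contains the entire proof of Theorem~\ref{thm:main}. No outside result is used. The appendix proves two side statements that the theorem does not need. We do not treat the second topic of \cite{hqc23}, greedy tree packing.

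\section{Supermodular functions and dense decompositions}\label{sec:background}

For $x\in\mathbb{R}^V$ we write $x(S)=\sum_{v\in S}x(v)$. We write $f(X\mid A)=f(A\cup X)-f(A)$, and identify $v$ with $\{v\}$. As in \cite{hqc23}, we take $f(\emptyset)=0$ throughout. Monotonicity and supermodularity say that
\begin{equation}\label{eq:marginals}
0\le f(v\mid A)\le f(v\mid B)\le\Delta
\qquad\text{whenever } A\subseteq B\subseteq V-v .
\end{equation}
If $\Delta=0$ then $f$ is identically zero and there is nothing to prove, so we assume $\Delta>0$.

\mypara{Dense decomposition:}
Set $A_0=\emptyset$. As long as $A_{i-1}\ne V$, let $S_i$ be the maximal nonempty set $X\subseteq V\setminus A_{i-1}$ that maximizes $f(X\mid A_{i-1})/|X|$. Let $\lambda_i$ be the maximum value, and set $A_i=A_{i-1}\cup S_i$. This yields a partition $S_1,\dots,S_h$ of $V$, and we define $b^*(v)=\lambda_i$ for $v\in S_i$. (The set $S_i$ is known to be unique, but we do not use this.) We need two immediate consequences of the definition:
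\begin{align}
f(X\mid A_{i-1})&\le\lambda_i|X| \qquad\text{for all } X\subseteq V\setminus A_{i-1},\label{eq:density}\\
b^*(V)&=\textstyle\sum_{i}\big(f(A_i)-f(A_{i-1})\big)=f(V).\label{eq:total}
\end{align}

\section{Convergence of \gplus and \sgplus}\label{sec:convergence}

Algorithm~\ref{alg:sg} describes \sgplus, with $d_t$ denoting the charges in iteration $t$ and $w_t$ the loads after it.\footnote{The pseudocode in \cite{hqc23} leaves the inner loop when one element $v$ remains. The analysis there treats the charges as a base, which amounts to charging $f(\{v\})$ to that element, as we do. For loopless graphs this last charge is zero.} The algorithm \gplus is the case $f(S)=|E(S)|$, in which $f(v\mid V'-v)$ is the number of edges of $G[V']$ incident to $v$.

\begin{algorithm}[h]
\caption{\textsc{Super-Greedy++}$(f,T)$ \cite{flowless,cqt22}}\label{alg:sg}
\begin{algorithmic}
\State $w_0\gets 0$
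\For{$t\gets1$ to $T$}
  \State $V'\gets V$
  \While{$V'\neq\emptyset$}
    \State choose $v\in V'$ minimizing $w_{t-1}(v)+f(v\mid V'-v)$
    \State $d_t(v)\gets f(v\mid V'-v)$
    \State $V'\gets V'-v$ \Comment{$v$ is \emph{peeled}}
  \EndWhile
  \State $w_t\gets w_{t-1}+d_t$
\EndFor
\State \Return $b_T=w_T/T$ and the densest nonempty set $V'$ encountered
\end{algorithmic}
\end{algorithm}

The charges of one iteration telescope, so $d_t(V)=f(V)$.

\subsection{Intuition and main technical lemmas}

Consider first the densest level. We want every load to stay below roughly $t\lambda_1$. A single heavy element may well be charged more than $\lambda_1$, because other heavy elements can outlast it. However, a set $X$ that is much heavier than everything else is peeled last, and its total charge is then $f(X)\le\lambda_1|X|$. This suggests bounding the loads of all sets at once. The same reasoning applies to level $i$ if we disregard the elements of $A_{i-1}$. The first lemma records the two facts about peeling that are involved.

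\begin{lemma}\label{lem:peel}
The following hold in every iteration $t$.
\begin{enumerate}
\item[(a)] If $v$ is peeled before $u$, then $w_t(v)\le w_t(u)+\Delta$.
\item[(b)] Let $A$ and $X$ be disjoint sets. If every element outside $A\cup X$ is peeled before every element of $X$, then $d_t(X)\le f(X\mid A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V'$ be the set from which $v$ is chosen. Since $u\in V'$, the choice of $v$ and \eqref{eq:marginals} give
\[
w_t(v)=w_{t-1}(v)+f(v\mid V'-v)\le w_{t-1}(u)+f(u\mid V'-u)\le w_t(u)+\Delta .
\]

(b) List $X$ as $x_1,\dots,x_k$ in peeling order. The elements peeled after $x_j$ all lie in $A\cup\{x_{j+1},\dots,x_k\}$, so $d_t(x_j)\le f(x_j\mid A\cup\{x_{j+1},\dots,x_k\})$ by \eqref{eq:marginals}. These upper bounds telescope to $f(X\mid A)$.
\end{proof}

The second lemma is the invariant.

\begin{lemma}\label{lem:invariant}
Let $A\subseteq V$ and $\lambda\in\mathbb{R}$ be such that $f(X\mid A)\le\lambda|X|$ for all $X\subseteq V\setminus A$. Then for all $t\ge0$ and all $X\subseteq V\setminus A$,
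\[
w_t(X)\le t\lambda|X|+\Delta|X|\,(n-|X|).
\]
\end{lemma}

\begin{proof}
Let $\Phi_t(X)=w_t(X)-t\lambda|X|-\Delta|X|(n-|X|)$. We show by induction on $t$ that $\Phi_t\le0$ on all subsets of $V\setminus A$. This is clear for $t=0$.

For $t\ge1$, let $X$ maximize $\Phi_t$ over the subsets of $V\setminus A$. For any $v\in X$ and $u\notin A\cup X$ we have
\[
0\;\le\;2\Phi_t(X)-\Phi_t(X-v)-\Phi_t(X+u)\;=\;w_t(v)-w_t(u)-2\Delta ,
\]
where the equality holds because the terms linear in $k=|X|$ cancel and $2k^2-(k-1)^2-(k+1)^2=-2$. Thus $w_t(v)>w_t(u)+\Delta$, and by Lemma~\ref{lem:peel}(a), $u$ is peeled before $v$ in iteration $t$. As this is true for all such pairs (possibly there are none), Lemma~\ref{lem:peel}(b) gives $d_t(X)\le f(X\mid A)\le\lambda|X|$. Therefore
\[
\Phi_t(X)=\Phi_{t-1}(X)+d_t(X)-\lambda|X|\le\Phi_{t-1}(X)\le0. \qedhere
\]
\end{proof}

\subsection{Convergence proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
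Let $v\in S_i$. By \eqref{eq:density}, Lemma~\ref{lem:invariant} applies with $A=A_{i-1}$ and $\lambda=\lambda_i$. Taking $X=\{v\}$ and dividing by $T$, we obtain
\begin{equation}\label{eq:upper}
b_T(v)-b^*(v)\le\frac{n\Delta}{T}\qquad\text{for every } v\in V.
\end{equation}
By \eqref{eq:total}, $b_T(V)=f(V)=b^*(V)$, so the coordinates of $b_T-b^*$ sum to zero. Hence $\|b_T-b^*\|_1$ is twice the sum of the positive coordinates, and \eqref{eq:upper} bounds it by $2n^2\Delta/T$. The error is thus at most $\eps$ for all $T\ge 2n^2\Delta/\eps$. For a multigraph we have $\Delta\le m$, which gives the last claim.
\end{proof}

\mypara{The densest set:}
The same induction controls the set that the algorithm returns.

\begin{proposition}[Proof in Appendix~\ref{app:set}]\label{prop:set}
After $T$ iterations, the returned set has density at least $\lambda_1-n\Delta/T$.
\end{proposition}

So $n\Delta/(\lambda_1\eps)$ iterations give a $(1-\eps)$-approximation. This improves on the bound of \cite{cqt22} only when $\eps$ is below roughly $(\log n)/n$.

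\mypara{Tightness and the range of $\eps$:}
Take two vertices joined by $m$ parallel edges. Then $b^*=(m/2,m/2)$, the two loads are equal after every even iteration, and $\|b_T-b^*\|_2=m/(\sqrt2\,T)$ for every odd $T$. Hence the factor $\Delta/T$ in Theorem~\ref{thm:main} is best possible. We make no such claim for the factor $n^2$.

Setting $\eps=\sqrt m$ in this example shows that a guarantee for all $T\ge Cmn^2/\eps^2$, with $C$ an absolute constant, cannot hold for multigraphs when $\eps$ is unbounded. This is why we read the multigraph bound with the usual convention $\eps\le1$. For the general bound $O(\alpha_f/\eps^2)$, and for the bound $O(mn^2/\eps^2)$ on simple graphs, the next estimate covers every $\eps>0$.

\begin{proposition}[Proof in Appendix~\ref{app:square}]\label{prop:square}
For every $T\ge1$ we have $\|b_T-b^*\|_2^2\le n\Delta f(V)/T$. For a simple graph this is at most $mn^2/T$.
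\end{proposition}

\mypara{Comparison to the Frank-Wolfe analysis:}
The analysis in \cite{hqc23} bounds the gap in the quadratic objective by a multiple of $(\log T)/T$, and so bounds the distance by a multiple of $\sqrt{(\log T)/T}$. For graphs the multiple is governed by $\sum_v\deg(v)^2$, which can be of order $m^2$ when there are parallel edges. Lemma~\ref{lem:invariant} bounds the loads themselves. It loses neither the logarithm nor the square root, and it treats graphs and general supermodular functions in the same way.

Harks \cite{harks-a,harks-b} recently obtained $O(1/T)$ distance rates, with instance-dependent constants, for Frank-Wolfe methods on general polytopes. The results of \cite{harks-a} allow an oracle error of order $1/T$. Together with the oracle estimates of \cite{hqc23}, they may well give another route to a $1/T$ rate for peeling. The argument above needs neither ingredient, and it gives the explicit polynomial constant that the multigraph bound requires.

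\appendix
\section{Proofs}

Both proofs use the inequality
\begin{equation}\label{eq:base}
b_T(S)\ge f(S)\qquad\text{for all } S\subseteq V .
\end{equation}
To see it, apply Lemma~\ref{lem:peel}(b) with $A=S$ and $X=V\setminus S$, for which the hypothesis is vacuous. This gives $d_t(V\setminus S)\le f(V)-f(S)$. Since $d_t(V)=f(V)$, we get $d_t(S)\ge f(S)$, and we average over $t$.

\subsection{Proof of Proposition~\ref{prop:set}}\label{app:set}

\begin{proof}
Let $\rho$ be the density of the returned set. Repeat the proof of Lemma~\ref{lem:invariant} for $t\le T$, with $A=\emptyset$ and $\lambda=\rho$. That proof uses the hypothesis $f(X)\le\lambda|X|$ only for the maximizer $X$, after showing that $X$ is peeled last in iteration $t$. Such a set is either empty or one of the sets $V'$ encountered, so $f(X)\le\rho|X|$ holds for it. We conclude that $b_T(v)\le\rho+n\Delta/T$ for every $v$. On the other hand, \eqref{eq:base} gives $b_T(S_1)\ge\lambda_1|S_1|$, so $b_T(v)\ge\lambda_1$ for some $v$.
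\end{proof}

\subsection{Proof of Proposition~\ref{prop:square}}\label{app:square}

\begin{proof}
Let $z=b_T-b^*$. The vector $b_T$ is non-negative with total $f(V)$, so \eqref{eq:upper} gives $\langle b_T,z\rangle\le n\Delta f(V)/T$.

Applying \eqref{eq:density} to $X=S_i\cup S_{i+1}$ shows that $\lambda_i\ge\lambda_{i+1}$ for $i<h$. Set $\lambda_{h+1}=0$, which is at most $\lambda_h$. By telescoping, $b^*(A_i)=f(A_i)$, and so $z(A_i)\ge0$ by \eqref{eq:base}. Hence
\[
\langle b^*,z\rangle=\sum_{i=1}^h(\lambda_i-\lambda_{i+1})\,z(A_i)\ge0 .
\]
It follows that $\|z\|_2^2=\langle b_T,z\rangle-\langle b^*,z\rangle\le n\Delta f(V)/T$. In a simple graph, $\Delta<n$ and $f(V)=m$.
\end{proof}

\end{document}
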